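# Short proofs of the planar and tetrahedral bounds for randomly oriented line-of-sight MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan, Hong and Viterbo proved two theorems on line-of-sight channels with two transmit antennas. A randomly rotated planar receive array has the error exponent of a rank-one channel, while a tetrahedral array keeps the channel away from rank one in every orientation. We prove each theorem in a few elementary lines. The planar proof works at every SNR and improves the prefactor $\mathsf{SNR}^{-3}$ to $\mathsf{SNR}^{-2}$, or to $\mathsf{SNR}^{-3/2}$ when the exponent vanishes. These powers are best possible. The identity behind the tetrahedral proof also gives the exact worst-case correlation, previously computed numerically.

## 1. Model and previous results

We use the model of [1, Section II] without change.

The two transmit antennas have spacing $d_t$ and tilt $\beta$. The wavelength is $\lambda$ and the link distance is $R$. The $n$ receive antennas have positions $b_1,\dots,b_n\in\mathbb R^3$ relative to their centroid. Put

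$$
a_m=\frac{2\pi d_t\cos\beta}{R\lambda}\,b_m,\qquad c=\frac{2\pi d_t}{R\lambda}\max_m\|b_m\|,
$$

so that $\|a_m\|\le c$.

A rotation $U$ of the receiver enters through the unit vector $v=U^{\mathsf T}(-\sin\beta,0,\cos\beta)^{\mathsf T}$. If $U$ is uniform on $SO_3$, then $v$ is uniform on the sphere. The column correlation and the effective channel are

$$
\mu=\Big|\frac1n\sum_{m=1}^n e^{i\,a_m\cdot v}\Big|,\qquad
\mathbf R=\sqrt n\begin{pmatrix}1&\mu e^{i\Theta}\\0&\sqrt{1-\mu^2}\end{pmatrix},
$$

where $\Theta$ is an independent uniform phase.

Let $\Delta X\ne0$ be the difference of two codewords, with rows $\Delta x_1^{\mathsf T}$ and $\Delta x_2^{\mathsf T}$. Write

$$
S=\mathsf{SNR},\qquad N=\|\Delta X\|_F,\qquad p=|\Delta x_1^\dagger\Delta x_2|,\qquad d=N^2-2p .
$$

Cauchy–Schwarz gives $d\ge0$. In [1], $d$ is written $\mathsf d(1,\Delta X)$.

The pairwise error probability is $Q\big(\sqrt{S\|\mathbf R\Delta X\|_F^2/2}\big)$, where $Q$ is the Gaussian tail function. Expanding the norm gives

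$$
\mathsf{PEP}=Q\big(\sqrt{nSD/2}\big),\qquad D=N^2-2p\,\mu\cos\psi . \tag{1}
$$

Here $\psi=\Theta+\arg(\Delta x_1^\dagger\Delta x_2)+\pi \pmod{2\pi}$ is uniform on $[-\pi,\pi)$ and independent of $v$.

The two theorems of [1] are as follows.

**Planar bound** ([1, Theorem 1]). For every planar array under a uniform rotation, every $\beta$, and all sufficiently large $S$,

$$
\mathbb E\,\mathsf{PEP}\ \ge\ \frac{e^{-ncp/2}\;e^{-nSd/4}}{2nS^3\sqrt{2\pi^2p}\,\big(N+1/\sqrt{nS}\big)} . \tag{A}
$$

The right side is defined only when $p>0$.

**Tetrahedral bound** ([1, Theorem 2]). For a regular tetrahedron of edge $d_r$, let $\eta=R\lambda/(2d_td_r\cos\beta)$, and let $\mu^*(\eta)$ be the maximum of $\mu$ over all rotations. If $\eta\ge1$, then

$$
\mu^*(\eta)\le\frac12\Big(1+\cos\frac{\pi}{2\sqrt2\,\eta}\Big). \tag{B}
$$

I know of no other proofs of (A) or (B), and of no later improvements.

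## 2. What is new

Sections 3 and 4 prove (A) and (B) in full, without using any lemma from [1] or any other quoted estimate.

**The planar bound.** The proof in [1] restricts $v$ to two small spherical caps and applies a quoted lower bound for $Q$. It then integrates over the phase to obtain a Bessel function, which it replaces by an asymptotic approximation. We keep the caps, but restrict the phase as well. The inequality $\cos s\ge1-s^2/2$ then controls both variables, so no Bessel function or approximation is needed. The result is stronger than (A), and it gives an explicit SNR threshold for (A) that does not depend on the antenna positions.

**The tetrahedral bound.** The proof in [1] passes to $2\times2$ submatrices and then to a quantization problem for the twelve edge directions. It uses Slepian's theory of group codes to reduce to one Voronoi cone, and ends with a computation of that cone's edges which is not displayed. We keep the idea of splitting the antennas into two pairs. In suitable coordinates, the rest is replaced by sorting three numbers.

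Section 5 adds two results that the proofs of (A) and (B) do not need: an exact formula for $\mu^*$, and the sharpness of our planar bound.

## 3. Planar arrays

**Theorem 1.** *Let a planar array be rotated uniformly, and put $q=npS$. For every $\beta$, every $\Delta X$ and every $S>0$,*

$$
\mathbb E\,\mathsf{PEP}\ \ge\ \frac{Q\big(\sqrt{1+nSd/2}\big)}{2\pi(1+c^2q)\sqrt{1+q}}
\ \ge\ \frac{e^{-nSd/4}}{61\,(1+c^2q)\sqrt{1+q}\,\sqrt{4+nSd}} . \tag{2}
$$

*In particular, (A) holds.*

*Proof.* Let $\rho$ be the length of the projection of $v$ onto the plane of the array. Then $|a_m\cdot v|\le c\rho$. A modulus is at least the real part, and $\cos s\ge1-s^2/2$, so $\mu\ge1-c^2\rho^2/2$. Since $0\le\mu\le1$, we also have $\mu\cos\psi\ge\mu-\psi^2/2$. Hence

$$
D\le d+p\,(c^2\rho^2+\psi^2). \tag{3}
$$

Consider the event

$$
\rho\le\delta:=(1+c^2q)^{-1/2},\qquad |\psi|\le\alpha:=(1+q)^{-1/2}.
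$$

On this event, (3) gives $nSD/2\le1+nSd/2$.

The set $\{\rho\le\delta\}$ consists of two caps. Each projects onto a disc of radius $\delta$, so each has area at least $\pi\delta^2$. By independence, the event has probability at least $(\delta^2/2)(\alpha/\pi)$. As $Q$ is decreasing, (1) gives the first inequality in (2).

For the second, keep only a unit interval of the integral defining $Q$:

$$
Q(\sqrt x)=\int_x^\infty\frac{e^{-s/2}}{\sqrt{8\pi s}}\,ds\ \ge\ \frac{e^{-(x+1)/2}}{\sqrt{8\pi(x+1)}} . \tag{4}
$$

Take $x=1+nSd/2$ and use $4e\pi^{3/2}<61$.

For $S\ge1$, the coefficient of $e^{-nSd/4}$ in (2) is at least a positive constant times $S^{-2}$. The coefficient in (A) is $O(S^{-3})$. So (A) holds for all large $S$. ∎

When $d=0$, the bound (2) has order $S^{-3/2}$. This applies to spatial multiplexing, where the two rows of $\Delta X$ can be equal.

**An explicit threshold.** In fact, (A) holds whenever $S\ge5$ and $npS\ge160$. To see this, write the denominator of (A) as $2\sqrt2\,\pi S^2\sqrt q\,(1+N\sqrt{nS})$. Use

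$$
\sqrt{1+q}\le\sqrt{2q},\qquad \sqrt{4+nSd}\le2(1+N\sqrt{nS}),\qquad e^y\ge1+y^2/2\quad(y\ge0).
$$

The last expression in (2), divided by the right side of (A), is then at least

$$
\frac{\pi}{61}\cdot\frac{S^2e^{ncp/2}}{1+c^2q}\ \ge\ \frac{S^2+c^2q^2/8}{20\,(1+c^2q)}\ \ge\ 1 .
$$

## 4. The tetrahedral array

**Theorem 2.** *The bound (B) holds for every $\eta\ge1$.*

*Proof.* Put $t=\pi/(2\sqrt2\,\eta)$. Choose coordinates in which the antennas are alternate vertices of a cube:

$$
b_m=\frac{d_r}{2\sqrt2}\,\varepsilon_m,\qquad
\varepsilon_m\in\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}.
$$

Then $a_m=t\varepsilon_m$. Write $tv=(x,y,z)$, so that $x^2+y^2+z^2=t^2$. Adding the four exponentials in pairs gives

$$
\begin{aligned}
\mu&=\tfrac12\big|e^{ix}\cos(y+z)+e^{-ix}\cos(y-z)\big|\\
&=\big|\cos x\cos y\cos z-i\sin x\sin y\sin z\big|.
\end{aligned}\tag{5}
$$

The second expression is unchanged by permutations and sign changes of $x,y,z$. We may therefore assume $0\le x\le y\le z$. Then $x^2\le2yz$, so

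$$
t^2\le(y+z)^2\le2t^2\le(\pi/2)^2 .
$$

Thus $0\le\cos(y+z)\le\cos t$, and the first expression in (5) gives $\mu\le\frac12(\cos t+1)$. ∎

As in [1], exponential decay for every code follows. Since $2p\le N^2$, we have $D\ge(1-\mu^*)N^2>0$. With $n=4$ and $Q(s)\le\frac12e^{-s^2/2}$, equation (1) gives $\mathsf{PEP}\le\frac12e^{-(1-\mu^*)N^2S}$ in every receive orientation.

## 5. Sharp forms

### 5.1 The exact worst-case correlation

The authors of [1, Section IV-B] remark that computing $\mu^*(\eta)$ analytically appears difficult, and they base their system design on numerical values. Identity (5) gives a closed form.

**Theorem 3.** *For every $\eta\ge1/\sqrt6$,*

$$
\mu^*(\eta)=\sqrt{1-\frac34\sin^2\frac{\pi}{\sqrt6\,\eta}}\;.
$$

*The maximum is attained when $v$ points at a vertex.*

*Proof.* Keep the notation of Section 4. The hypothesis says that $t\le\sqrt3\,\pi/2$. Define

$$
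f(r)=\cos^6\frac r{\sqrt3}+\sin^6\frac r{\sqrt3}=1-\frac34\sin^2\frac{2r}{\sqrt3}.
$$

Identity (5) holds for every $t$, and it gives

$$
\mu^2=(\cos x\cos y\cos z)^2+(\sin x\sin y\sin z)^2. \tag{6}
$$

This equals $f(t)$ at $x=y=z=t/\sqrt3$. It remains to show that $\mu^2\le f(t)$ always.

Replace $x,y,z$ by their distances $x',y',z'\in[0,\pi/2]$ from $\pi\mathbb Z$. This leaves (6) unchanged. Let $r=\|(x',y',z')\|$, so that $r\le t$.

The functions $\log\cos\sqrt s$ and $\log\sin\sqrt s$ are concave on $(0,\pi^2/4)$. Indeed, with $u=\sqrt s$, their derivatives are $-\tan u/(2u)$ and $\cot u/(2u)$, and both decrease. Jensen's inequality at the points $x'^2,y'^2,z'^2$, extended to the endpoints by continuity, gives

$$
\cos x'\cos y'\cos z'\le\cos^3\frac r{\sqrt3},\qquad
\sin x'\sin y'\sin z'\le\sin^3\frac r{\sqrt3}.
$$

Hence $\mu^2\le f(r)$.

If $|x|,|y|,|z|\le\pi/2$, then $r=t$ and we are done. Otherwise, say, $\pi/2<|z|\le t<\pi$. Then $r\ge z'=\pi-|z|\ge\pi-t$. Put $\theta=2t/\sqrt3\le\pi$. We obtain

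$$
\pi-\theta\le 2r/\sqrt3\le\theta .
$$

It follows that $\sin(2r/\sqrt3)\ge\sin\theta\ge0$, so $f(r)\le f(t)$. ∎

For example, $\mu^*(1)\approx0.557$, whereas (B) gives $0.722$. Within the range of Theorem 3, the design condition $\mu^*\le2/3$ of [1] becomes $\sin^2(\pi/(\sqrt6\,\eta))\ge20/27$. This is an interval of $\eta$ with endpoints approximately $0.609$ and $1.237$. The values read from a numerical plot in [1] are $0.62$ and $1.22$.

### 5.2 The powers of SNR in Theorem 1 are best possible

**Proposition 4.** *Suppose that $p>0$, that the $a_m$ span a plane, and that $\max_m\|a_m\|<\pi$. As $S\to\infty$, up to positive constant factors,*

$$
\mathbb E\,\mathsf{PEP}\asymp
\begin{cases}S^{-3/2},&d=0,\\[2pt] S^{-2}e^{-nSd/4},&d>0.\end{cases}
$$

*Proof.* Theorem 1 gives the lower bounds. Below, $\gamma_1,\gamma_2,\gamma_3$ are positive constants independent of $S$, $v$ and $\psi$.

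Expanding $\mu^2$ gives

$$
1-\mu^2=\frac2{n^2}\sum_{m,l}\sin^2\frac{(a_m-a_l)\cdot v}{2}.
$$

The arguments of the sines lie in a fixed compact subinterval of $(-\pi,\pi)$. There, $\sin^2s$ is at least a positive constant times $s^2$. The differences $a_m-a_l$ span the plane, because $\sum_m a_m=0$. Hence $1-\mu^2\ge\gamma_1\rho^2$, and

$$
1-\mu\cos\psi\ \ge\ \max\Big\{\frac{1-\mu^2}2,\ \frac{1-\cos\psi}2\Big\}\ \ge\ \gamma_2(\rho^2+\psi^2).
$$

Shifting the variable in the integral in (4) shows that $Q(\sqrt{x+y})\le e^{-y/2}Q(\sqrt x)$ for $x,y\ge0$. Since $D=d+2p(1-\mu\cos\psi)$, we get

$$
\mathbb E\,\mathsf{PEP}\le Q\big(\sqrt{nSd/2}\big)\;\mathbb E\,e^{-\gamma_3S\rho^2}\;\mathbb E\,e^{-\gamma_3S\psi^2}.
$$

The first factor is $1/2$ if $d=0$, and is $O(S^{-1/2}e^{-nSd/4})$ if $d>0$. The second is $O(S^{-1})$, because the area formula for a spherical cap gives $\mathbb P(\rho^2\le s)=1-\sqrt{1-s}\le s$ on $[0,1]$. The third is $O(S^{-1/2})$, by comparison with a Gaussian integral. ∎

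## Credits

The model, the statements (A) and (B), the use of caps around the normal of a planar array, and the splitting of the tetrahedron into two pairs are due to Natarajan, Hong and Viterbo [1]. Estimating an error probability by the probability of a deep fade is a standard idea; see [2, Chapter 3]. The sum in (5) is the familiar nearest-neighbour structure factor of the diamond lattice, used in tight-binding theory; see, for example, [3].
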